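\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Discrete field theory: when can energy and momentum be conserved exactly?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Skopenkov constructed, for free fields, a lattice energy-momentum tensor that is exactly conserved and approximates the continuum one. We prove a converse. In spacetime dimension $d\ge3$, the equation $\Box\varphi+V'(\varphi)=0$ has a finite-difference scheme with such a tensor if and only if the field is free. The scheme and the tensor may be any smooth functions of the mesh size and of the field on a finite stencil. For an interacting field and $d\ge4$, one component of energy-momentum can be conserved but never two, and a Lagrangian scheme conserves none. For $d=2$, a Lagrangian scheme conserving one component forces the equation to be integrable. Finally, no gauge-invariant local action for the four-dimensional Yang--Mills field with a compact semisimple group conserves any component.
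\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Sk} a discrete field theory is required to approximate the continuum one and to obey its conservation laws exactly. For the flux of energy and momentum, both requirements are met there for free fields. Interacting fields, including gauge fields, are left open.

We study interacting fields, allowing the discretization to change as well as the tensor. The results are:
\begin{itemize}
\item in dimension $d\ge3$, a scalar field has a discretization with an exactly conserved energy-momentum tensor if and only if it is free (Theorem~\ref{th-any});
\item a Lagrangian discretization of an interacting scalar field conserves no component of the tensor, unless $d=2$ and the equation is integrable (Theorem~\ref{th-lag}); such exceptions do occur (Proposition~\ref{p-sg});
\item no component is conserved in four-dimensional lattice gauge theory with a compact semisimple group, whichever local action is used (Theorem~\ref{th-ym}).
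\end{itemize}

\subsection{Quick start}

Consider the equation $\Box\varphi+\varphi^3=0$ in $3+1$ dimensions. Its simplest discretization with mesh size $h$ is
$$\Box_{\Z}\phi+h^2\phi^3=0,$$
where $\Box_{\Z}$ is the second difference in time minus the three second differences in space. To look for conserved energy, multiply by $\phi_+-\phi_-$, where $\phi_\pm$ are the values at the next and the previous moment. The first term becomes a sum of differences. So would a linear second term, because $\phi(\phi_+-\phi_-)=\phi\phi_+-\phi_-\phi$. The cubic term does not.

There is a known remedy \cite{SV}. Replace $\phi^3$ by $\frac14(\phi_+^2+\phi_-^2)(\phi_++\phi_-)$. The product becomes the difference $\frac14(\phi_+^4-\phi_-^4)$, and energy is conserved. The same device in a spatial direction saves one component of momentum instead.

One might hope that a larger stencil or a cleverer multiplier would save energy and momentum together, or at least energy together with the least action principle. We show that neither is possible.

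\subsection{Background}

The energy-conserving scheme above was introduced by W.~Strauss and L.~V\'azquez in 1978 \cite{SV}. A year earlier R.~Hirota found an integrable discretization of the sine-Gordon equation \cite{Hi}. In the 1990s L.~Faddeev and A.~Volkov described its symplectic structure and integrals of motion \cite{FV}; see \cite{EK} for Lagrangians.

In 1988 Z.~Ge and J.~Marsden found an obstruction in mechanics. If a system has no additional integrals, then a symplectic integrator conserving its energy is the exact flow up to a change of time \cite{GM}. This concerns the original energy, whereas a discrete tensor need only approximate the continuum one.

In the 2000s S.~Dmitriev, P.~Kevrekidis and N.~Yoshikawa showed that standard nearest-neighbour Klein--Gordon chains cannot conserve both energy and the standard momentum \cite{DKY}. M.~Kato, M.~Sakamoto and H.~So ruled out a local translation-invariant Leibniz rule on a lattice \cite{KSS}. On the other hand, M.~Oliver, M.~West and C.~Wulff proved approximate momentum conservation by means of a modified equation \cite{OWW}.

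In 2017 Skopenkov \cite{Sk} associated with each local Lagrangian a conserved tensor on the Cartesian square of the grid. For free fields he obtained from it a conserved flux on the grid itself, approximating the continuum flux. See \cite{XQ,MS} for related results on free fields, and \cite{BLPS} for an improved tensor in lattice gauge theory.

The closest recent result is due to E.~Kaptsov \cite{Ka}. For $d=2$, no nonlinear polynomial scheme on the $3\times3$ stencil has conservation laws with both central differences as multipliers. Larger stencils are examined there by computer, for polynomials of bounded degree. Our three theorems fix neither the stencil, nor the multipliers, nor the form of the scheme.

\subsection{Main idea}

For a Lagrangian scheme the argument has three steps.
\begin{enumerate}
\item A conserved current gives a symmetry of the scheme that approximates a translation. The Taylor expansion of the scheme has the true translation as a second symmetry.
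\item The lowest term of their difference is a symmetry of the continuum equation. If all such symmetries are translations, then by induction the discrete symmetry is a translation to all orders.
\item A translation acts on a wave $z^x$ through $\log z$, while a finite stencil gives a Laurent polynomial in $z$. The two cannot agree on the dispersion surface.
\end{enumerate}
For other schemes, a conservation law need not give a symmetry. In that case we restrict to solutions invariant along a variable direction, and obtain symmetries in one dimension lower.

The expansion in step~1 is the modified equation of numerical analysis; cf.~\cite{OWW}. Step~2 is in the spirit of \cite{GM} and of the Coleman--Mandula theorem \cite{CM}. The multivaluedness of the logarithm also underlies \cite{KSS}.

\subsection{Statements}\label{s-stat}

Let $d\ge2$. Indices run over $0,\dots,d-1$ and are raised by the metric with diagonal entries $\eta_0=1$, $\eta_1=\dots=\eta_{d-1}=-1$. Fix a smooth \emph{potential} $V\colon\R\to\R$ and put $f=V'$. The continuum equation and its energy-momentum tensor are
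$$\Box\varphi+f(\varphi)=0,\qquad
\mathrm T^l_k=\partial^l\varphi\,\partial_k\varphi-\delta^l_k\bigl(\tfrac12\partial^m\varphi\,\partial_m\varphi-V(\varphi)\bigr).$$
The potential is \emph{free} if $f''\equiv0$. It is \emph{exceptional} if it is not free and, for some constant $a$,
\begin{equation}\label{e-exc}
f''=af\qquad\text{or}\qquad f''=af'+2a^2f.
\end{equation}
These give the integrable sine-Gordon, sinh-Gordon, Liouville and Tzitzeica equations, with their real forms.

\begin{definition}
A \emph{field} is a function $\phi\colon\Z^d\to\R$. A \emph{local function} $F(h,\phi)$ is a $C^\infty$ function of $h\ge0$ and of finitely many values $\phi(a)$, defined in a neighbourhood of the set $\{h=0,\ \phi=\mathrm{const}\}$. Its \emph{shift} by $a\in\Z^d$ is $\tau^aF(h,\phi)=F(h,\phi(a+\cdot))$. The unit shift along the $l$-th axis is denoted by $\tau_l$.

We say that $F$ \emph{approximates} a differential expression $\mathrm F$ \emph{with weight} $w$ if
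$$h^{-w}F\bigl(h,\varphi(x+h\,\cdot)\bigr)\to\mathrm F[\varphi](x)\qquad\text{as }h\to0$$
for each smooth $\varphi\colon\R^d\to\R$ and each $x$. The weight is $2$ unless another one is indicated.

A \emph{scheme} is a local function $E$ approximating $\Box\varphi+f(\varphi)$. It is \emph{Lagrangian} if $E=-\sum_a\tau^{-a}\,\partial L/\partial\phi(a)$ for some local function $L$.
\end{definition}

\begin{definition}\label{d-cons}
A \emph{current} is a collection $J=(J^0,\dots,J^{d-1})$ of local functions. Its \emph{divergence} is $\dv J=\sum_l(1-\tau_l^{-1})J^l$. The current is \emph{conserved} if there is a finite set $\Sigma\subset\Z^d$ such that
$$\tau^aE=0\ \text{ for all }a\in\Sigma\qquad\Longrightarrow\qquad\dv J=0$$
for all $(h,\phi)$ with $h>0$ in some neighbourhood of $\{h=0,\ \phi=\mathrm{const}\}$.

Denote by $W(E)$ the linear space of all $\lambda\in\R^d$ for which some conserved current approximates $\lambda^k\mathrm T^l_k$.
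\end{definition}

Thus $W(E)=\R^d$ means that the scheme has an exactly conserved energy-momentum tensor. The flux of \cite{Sk} across hyperfaces orthogonal to the $l$-th axis, multiplied by $(-1)^l$, is a current in this sense. Its conservation and approximation properties give $W(E)=\R^d$ for the free Klein--Gordon field.

\begin{theorem}[Lagrangian schemes]\label{th-lag}
If $W(E)\ne0$ for some Lagrangian scheme $E$, then either $V$ is free, or $d=2$ and $V$ is exceptional.
\end{theorem}

The algorithm of \cite{Sk} produces Lagrangian schemes. So for $d\ge3$ no local definition of the flux extends the integral conservation law of \cite{Sk}, together with approximation, to any interacting potential.

\subsection{Summit}

The main theorem does not assume a Lagrangian.

\begin{theorem}[Arbitrary schemes]\label{th-any}
Let $d\ge3$.
\begin{enumerate}
\item[\rm(a)] A scheme $E$ with $W(E)=\R^d$ exists if and only if $V$ is free.
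\item[\rm(b)] Assume that $V$ is not free and, for $d=3$, not exceptional. Then the maximum of $\dim W(E)$ over all schemes equals $1$.
\end{enumerate}
\end{theorem}

For $d=2$ we have a weaker result. For our equations, it extends that of \cite{Ka} to all stencils and all smooth schemes.

\begin{proposition}\label{p-lin}
Let $d=2$ and let $V$ be not free. Let $Q_0,Q_1$ be linear combinations of values of $\phi$ with constant coefficients, approximating $\partial_0\varphi,\partial_1\varphi$ with weight $1$. Then there is no scheme $E$ such that both $Q_0E$ and $Q_1E$ are divergences of currents.
\end{proposition}

\subsection{Limitations}

The stencil is arbitrary but does not grow as $h\to0$. The formulae are smooth and are the same at all vertices. There are no additional unknowns, such as the vertex positions of a moving mesh.

The classification for $d=2$ is incomplete. Among Lagrangian schemes, only the Tzitzeica potentials remain undecided. Among all schemes, we do not know whether a non-exceptional interacting potential can have $W(E)=\R^2$.

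Two classifications of continuum symmetries are quoted without proof, as Theorems~\ref{th-zs} and~\ref{th-po}. Neither is needed for Theorem~\ref{th-lag} with $d\ge3$, for Theorem~\ref{th-any}(a), or for Theorem~\ref{th-any}(b) with $d\ge4$.

\subsection{Overview}

Section~\ref{s-ex} gives the schemes that attain our bounds. Section~\ref{s-gen} states the result for gauge fields. All proofs are collected in \S\ref{s-proofs}, and \S\ref{s-open} lists the remaining questions.

\section{Examples}\label{s-ex}

The three schemes below are essentially known. We record their currents in the form required by Definition~\ref{d-cons}. Put
$$\Delta_l=\tau_l-1,\qquad C_l=\tfrac12(\tau_l-\tau_l^{-1}),\qquad\Box_{\Z}=\sum_l\eta_l(\tau_l-2+\tau_l^{-1}).$$
Define currents $K_k$ by the following formulae, with no implicit summation:
$$K^l_k=\eta_l\,(\tau_lC_k\phi)\,\Delta_l\phi\quad(l\ne k),\qquad
K^k_k=\tfrac12\eta_k(\Delta_k\phi)^2-\tfrac12\sum_{l\ne k}\eta_l\,\Delta_l\phi\cdot\tau_k\Delta_l\phi.$$

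\subsection{The free field}

\begin{proposition}[cf.~\cite{Sk}]\label{p-free}
Let $V=\alpha\phi^2+\beta\phi+\gamma$. For the Lagrangian scheme $E=\Box_{\Z}\phi+h^2f(\phi)$, the currents
$$K^l_k+\delta^l_kh^2\bigl(\alpha\,\phi\,\tau_k\phi+\tfrac12\beta(\phi+\tau_k\phi)+\gamma\bigr)$$
are conserved and approximate $\mathrm T^l_k$.
\end{proposition}

\subsection{Energy for an arbitrary potential}

\begin{proposition}[cf.~\cite{SV}]\label{p-sv}
For any $V$, consider the scheme
$$E=\Box_{\Z}\phi+h^2\,\frac{V(\tau_0\phi)-V(\tau_0^{-1}\phi)}{\tau_0\phi-\tau_0^{-1}\phi}.$$
The current $K^l_0+\frac12\delta^l_0h^2\bigl(V(\phi)+V(\tau_0\phi)\bigr)$ is conserved and approximates $\mathrm T^l_0$.
\end{proposition}

\subsection{The sine-Gordon field and its relatives}

Let $d=2$ and $f''=\mu^2f$, where $\mu\ne0$ is real or imaginary. Up to an additive constant, which only adds a constant to the tensor, $V=\alpha e^{\mu\phi}+\beta e^{-\mu\phi}$. Put
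$$p(t)=1+\tfrac12\mu^2h^2\alpha e^{\mu t},\qquad q(t)=1+\tfrac12\mu^2h^2\beta e^{-\mu t},$$
and define the real-valued functions
$$g=\frac2\mu\log\frac pq,\qquad\omega=\frac2{\mu^2}\log(pq),\qquad
\rho(t,t')=\frac4{\mu^2}\log\Bigl(\cosh\frac{\mu(t-t')}2+\frac{\mu^2h^2}4V\Bigl(\frac{t+t'}2\Bigr)\Bigr).$$
Let $\psi=\frac12(\tau_1+\tau_1^{-1})\phi$ and $\rho_\pm=\rho(\psi,\tau_0\tau_1^{\pm1}\psi)$.

\begin{proposition}\label{p-sg}
The Lagrangian $L=\frac12\sum_l\eta_l\,\Delta_l\phi\,\Delta_l\psi-\int_0^\psi g(t)\,dt$ gives the scheme
$$E=\Box_{\Z}\psi+\tfrac12(\tau_1+\tau_1^{-1})g(\psi).$$
The currents
$$J_+=\bigl(\rho_+,\ -\rho_++(1+\tau_1)\omega(\psi)\bigr),\qquad J_-=\bigl(\rho_-,\ \tau_1\rho_--(1+\tau_1)\omega(\psi)\bigr)$$
are conserved and approximate $\mathrm T^l_0\pm\mathrm T^l_1$. Hence $W(E)=\R^2$.
\end{proposition}

For the sine-Gordon potential this scheme is a form of Hirota's equation; see \cite[Eq.~(43)]{FV}. Combining Theorem~\ref{th-lag} with Propositions~\ref{p-free} and~\ref{p-sg}, we get a complete answer for $d=2$ and even $V$: a Lagrangian scheme with an exactly conserved tensor exists if and only if $V'''=aV'$ for a constant $a$.

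\section{Generalizations}\label{s-gen}

\subsection{Lattice gauge theory}

Let $d=4$. Let $G$ be a compact Lie group with semisimple Lie algebra $\mathfrak g\ne0$ and an invariant scalar product. For a $\mathfrak g$-valued potential $\mathrm A$ put
$$\mathrm F_{kl}=\partial_k\mathrm A_l-\partial_l\mathrm A_k+[\mathrm A_k,\mathrm A_l],\qquad
\mathrm T^l_k=-\langle\mathrm F^{lm},\mathrm F_{km}\rangle+\tfrac14\delta^l_k\langle\mathrm F^{mn},\mathrm F_{mn}\rangle.$$

\begin{definition}
A \emph{lattice gauge field} assigns an element $U_l(a)=\exp A_l(a)\in G$ to each edge $(a,a+e_l)$. A \emph{local function} is now a smooth function of finitely many $U_l(a)$, defined near $U\equiv1$. It \emph{approximates} a differential expression if its value at $A_l(a)=h\mathrm A_l(x+ha)$, divided by $h^4$, tends to that expression for each smooth $\mathrm A$.

A \emph{Yang--Mills Lagrangian} is a local function $L$ that approximates $-\frac14\langle\mathrm F^{mn},\mathrm F_{mn}\rangle$ and is invariant under the transformations $U_l(a)\mapsto g(a)^{-1}U_l(a)g(a+e_l)$. Its equations are $E^l:=\sum_a\tau^{-a}\,\partial L/\partial A_l(a)=0$. Conserved currents are defined as in Definition~\ref{d-cons}, for fields near $U\equiv1$.
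\end{definition}

Wilson's action, used in \cite{Sk}, is an example up to normalization. So are its improvements by larger loops.

\begin{theorem}[Gauge fields]\label{th-ym}
For any Yang--Mills Lagrangian and any $\lambda\ne0$, no conserved current approximates $\lambda^k\mathrm T^l_k$. The current is not assumed to be gauge invariant.
\end{theorem}

Energy conservation in a nontrivial connection is an open problem of \cite[\S5]{Sk}. For these gauge fields the answer is thus negative, if the law is to be expressed by a local flux approximating the continuum one.

\section{Proofs}\label{s-proofs}

\subsection{Expansions}\label{s-exp}

Fix $c\in\R$ with $f''(c)\ne0$. Let $R$ be the ring of germs at $c$ of smooth functions of one variable $\phi$. From now on, local functions are germs at the point $o=(h=0,\ \phi\equiv c)$.

Let $\cP=R[h,\phi_\alpha:|\alpha|\ge1]$, where $\alpha$ is a multi-index; the zero multi-index refers to $\phi$ itself. Grade this ring by $\deg h=1$, $\deg\phi_\alpha=|\alpha|$. A \emph{series} is an element of its completion, and $O(n)$ denotes terms of degree at least $n$. The total derivatives $D_l$ raise the degree by $1$. An \emph{operator} is a possibly infinite sum $M=\sum M_\alpha D^\alpha$ with series as coefficients, and its adjoint is $M^*=\sum(-D)^\alpha\circ M_\alpha$. Operators are graded by $\deg D_l=1$. Put
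$$D_\lambda=\lambda^kD_k,\qquad\Box=D^lD_l,\qquad E_0=\Box\phi+h^2f(\phi),\qquad\ell_0=\Box+h^2f'(\phi).$$

Given a local function $F$, substitute $\phi(a)=\sum_\alpha a^\alpha\phi_\alpha/\alpha!$ and expand in powers of $h$ and $\phi(a)-\phi$. The resulting series is also denoted by $F$. The shift $\tau^a$ becomes $\exp D_a$. The part of degree $n$, taken at $h=1$, is the coefficient of $h^n$ in the Taylor series of $F(h,\varphi(x+h\,\cdot))$. Hence each scheme satisfies $E=E_0+O(3)$.

The \emph{linearization} and the \emph{symbol} of a series $F$ are
$$\ell_F=\sum_\alpha\frac{\partial F}{\partial\phi_\alpha}D^\alpha,\qquad\sigma_F(\xi)=\sum_\alpha\frac{\partial F}{\partial\phi_\alpha}(o)\,\xi^\alpha\in\R[[\xi]].$$
If $F=O(1)$, then $\sigma_{MF}=\bigl(\sum M_\alpha(o)\xi^\alpha\bigr)\sigma_F$. If $F$ is local, then $\ell_F=\sum_a\frac{\partial F}{\partial\phi(a)}\tau^a$. In this case $\sigma_F$ is an \emph{exponential polynomial}, by which we mean a Laurent polynomial in $e^{\xi_0},\dots,e^{\xi_{d-1}}$. For a scheme, both $\ell_E$ and $\ell_E^*$ equal $\ell_0+O(3)$, and the lowest part of $\sigma_E$ is $\xi^2:=\xi^l\xi_l$.

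The element $y_\alpha=D^\alpha E_0$ equals $\phi_{\alpha+2e_0}$ plus terms whose variables have smaller $0$-th index. Therefore $\cP$ is freely generated over $R$ by $h$, the $y_\alpha$, and the $\phi_\beta$ with $\beta_0\le1$, $|\beta|\ge1$.

\begin{lemma}[Lowest parts]\label{l-low}
Let $E=E_0+O(3)$ be any series, and let $\cI$ be the set of all series $ME$ with $M$ an operator. Then the lowest homogeneous part of each element of $\cI$ lies in the ideal $(y_\alpha)$.
\end{lemma}

\begin{proof}
Let $\theta$ be the continuous $R$-algebra endomorphism sending $y_\alpha$ to $D^\alpha E$ and fixing the other generators. It preserves the lowest part of every series, so it is bijective. It remains to note that $ME=\theta\bigl(\sum\theta^{-1}(M_\alpha)y_\alpha\bigr)$.
\end{proof}

\begin{lemma}[Multipliers]\label{l-mult}
If $\lambda\in W(E)$, then there is a local function $Q=D_\lambda\phi+O(2)$ with $\ell_E^*Q\in\cI$.
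\end{lemma}

\begin{proof}
Let $J$ be a conserved current approximating $\lambda^k\mathrm T^l_k$. The symbols $e^{a\cdot\xi}\sigma_E$ of the functions $\tau^aE$ are linearly independent, because $\sigma_E\ne0$. So $h$ and the functions $\tau^aE$, $a\in\Sigma$, form part of a coordinate system near $o$ in the finite-dimensional space of the variables involved. By Hadamard's lemma,
$$\dv J=ME,\qquad M=\sum_{a\in\Sigma}M_a\tau^a,$$
with local $M_a$. Put $Q=M^*1=\sum\tau^{-a}M_a$.

Since $\partial_l\mathrm T^l_k=(\Box\varphi+f)\partial_k\varphi$, we have $(M-D_\lambda\phi)E=O(4)$. Suppose that the lowest part $M'$ of the operator $M-D_\lambda\phi$ has degree at most $1$. Then $\sum M'_\alpha y_\alpha=0$. The coefficients $M'_\alpha$ have too small a degree to involve the generators $y_\alpha$, so $M'=0$, a contradiction. Hence $Q=D_\lambda\phi+O(2)$.

The product $QE=\dv J+\sum(\tau^{-a}-1)(M_a\tau^aE)$ is a sum of differences. So it is annihilated by the variational derivative $\sum_a\tau^{-a}\partial/\partial\phi(a)$. This gives
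\begin{equation}\label{e-adj}
\ell_E^*Q+\ell_Q^*E=0,
\end{equation}
and thus $\ell_E^*Q\in\cI$.
\end{proof}

\begin{lemma}[Logarithms]\label{l-log}
Let $Z$ be an irreducible component of the germ at $0\in\C^d$ of the zero set of a nonzero exponential polynomial. Suppose that $r^l\xi_l=r$ on $Z$, where $r,r^0,\dots,r^{d-1}$ are exponential polynomials. Then either all $r^l$ vanish on $Z$, or $Z$ is a hyperplane $m\cdot\xi=0$ and the vector $(r^l)$ is proportional to $m$ at each point of $Z$.
\end{lemma}

\begin{proof}
The map $z_l=e^{\xi_l}$ takes $Z$ into an irreducible algebraic hypersurface in $(\C^*)^d$. Its smooth locus $Y$ is connected, and the image of $Z$ contains an open piece of $Y$. Continuation along a loop in $Y$ changes $\xi=\log z$ by $2\pi in$, where the vectors $n$ form a subgroup $\Lambda\subset\Z^d$. The relation persists under continuation, and $r,r^l$ are single-valued. So $r^ln_l=0$ on $Z$ for all $n\in\Lambda$. Thus $(r^l)$ takes values in $\Lambda^\perp\subset\C^d$, a space spanned by integer vectors.

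Let $m\in\Lambda^\perp$ be an integer vector. Then $z^m$ has a single-valued logarithm on $Y$. Suppose that $z^m$ is not constant, and take an irreducible algebraic curve in $Y$ on which it is not constant. The function has a zero on the smooth completion of the curve, and a small loop around this zero changes its logarithm. This contradiction shows that $m\cdot\xi$ is constant on $Z$, hence zero.

As $Z$ is a hypersurface, either $\Lambda^\perp=0$, or $\Lambda^\perp=\C m$ and $Z=\{m\cdot\xi=0\}$.
\end{proof}

We shall also use a consequence of Weierstrass division: if one convergent power series divides another in $\C[[\xi]]$, then the quotient converges.

\subsection{Continuum symmetries}

Put $\cC=\cP/(y_\alpha)$ and $\cA=\cC/(h-1)$. These are polynomial rings in the $\phi_\beta$ with $\beta_0\le1$, over $R[h]$ and $R$ respectively. A homogeneous element of $\cC$ of given degree is determined by its image in $\cA$.

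Write $\ell=\Box+f'$. A \emph{symmetry} is an element $S\in\cA$ with $\ell S=0$. The \emph{translations} $D_\nu\phi$, $\nu\in\R^d$, are symmetries. The \emph{order} of $H\in\cA$ is the largest $|\beta|$ such that $H$ depends on $\phi_\beta$; it is $0$ for $H\in R$.

Let $\cD$ be the ring of operators of finite order over $\cA$. Linearization is a derivation $\cA\to\cD/\cD\ell$ commuting with the $D_l$. So each symmetry satisfies
\begin{equation}\label{e-lin}
\ell\circ\ell_S+f''S\in\cD\ell.
\end{equation}

The absence of higher symmetries in more than two dimensions is a familiar phenomenon; see the introduction of \cite{Po}. Here is a direct proof of the case we need.

\begin{lemma}\label{l-rigid}
For $d\ge3$ each symmetry is a translation.
\end{lemma}

\begin{proof}
Let $p\ne0$ be a constant vector and let $H$ have order $m\ge1$. Applying $D_p$ multiplies the polynomial $\sum_{|\beta|=m}\xi^\beta\,\partial H/\partial\phi_\beta$ by $p\cdot\xi$ modulo $\xi^2$. Since $\xi^2$ is irreducible, $D_pH$ has order $m+1$. Consequently,
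\begin{equation}\label{e-ord}
D_pH\text{ has order}\le1\ \Rightarrow\ H\in R;\qquad\qquad D_pH=0\ \Rightarrow\ H\in\R.
\end{equation}

Let $S$ be a symmetry, and let $n$ be the maximum of its order and $1$. Write $\ell_S=s_n(D)+s_{n-1}(D)+\dots$, where $s_j(\xi)$ is a form of degree $j$ over $\cA$, at most linear in $\xi_0$. Such a form is determined by its values on the real cone $\xi^2=0$.

By \eqref{e-lin} the operator $[\ell,\ell_S]+f''S$ lies in $\cD\ell$, so its principal part vanishes on the cone. The part of order $n+1$ is $2\xi^lD_ls_n(\xi)$. By \eqref{e-ord}, $s_n$ has constant coefficients. The operator then has order at most $n$, and its part of order $n$ is $2\xi^lD_ls_{n-1}(\xi)$. So $s_{n-1}$ has constant coefficients too.

Suppose that $n\ge2$. The part of order $n-1$ gives
$$2\xi^lD_ls_{n-2}(\xi)=f''\,\frac{\partial s_n}{\partial\xi_l}\,D_l\phi\qquad\text{for }\xi^2=0.$$
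Fix such a $\xi\ne0$. By \eqref{e-ord}, $H=s_{n-2}(\xi)$ lies in $R$, so $2H'\xi^l=f''\,\partial s_n/\partial\xi_l$ for each $l$. Contracting with $\xi_l$, we get $nf''s_n(\xi)=0$. Thus $s_n=0$, a contradiction.

Hence $n=1$ and $\ell_S=D_\nu+\mathrm{const}$. Our operator is then multiplication by $f''\cdot(S-D_\nu\phi)$. An element of $\cD\ell$ of order $0$ vanishes, so $S=D_\nu\phi$.
\end{proof}

For $d=2$ write $\Box=-D\bar D$, where $D,\bar D$ are derivatives along light rays. Then $\cA=R[u_j,\bar u_j:j\ge1]$ with $u_j=D^j\phi$, $\bar u_j=\bar D^j\phi$ and $D\bar D\phi=f$. Symmetries satisfy $D\bar DS=f'S$. Give $u_j$ and $\bar u_j$ the \emph{weight} $j$; the weight of a polynomial is the largest weight of its monomials. The \emph{boost} $b_t\colon u_j\mapsto t^ju_j$, $\bar u_j\mapsto t^{-j}\bar u_j$ takes symmetries to symmetries. A \emph{chiral polynomial} is a weight-homogeneous polynomial of positive weight with constant coefficients, either in the $u_j$ alone or in the $\bar u_j$ alone. Part (a) of the next lemma goes back to \cite{ZS}.

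\begin{lemma}\label{l-chiral}
Let $d=2$.
\begin{enumerate}
\item[\rm(a)] Each symmetry is a sum of chiral symmetries.
\item[\rm(b)] A nonzero chiral symmetry of weight $n\ge2$ contains a monomial with at least three factors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\ell_S=s_0+\sum_{j\ge1}(s_jD^j+\bar s_j\bar D^j)$. The operators $1,D^j,\bar D^j$ form a basis of $\cD/\cD\ell$, and $D^i\bar D\equiv D^{i-1}\circ f'$ for $i\ge1$. For $j\ge0$, the coefficient of $D^{j+1}$ in \eqref{e-lin} expresses $\bar Ds_j$ through the elements $D^kf'$ and the elements $s_i,Ds_i,D\bar Ds_i$ with $i>j$.

Suppose that $s_i\in\R[u_1,u_2,\dots]$ for all $i>j$. Then $\bar Ds_j$ contains none of $\bar u_1,\bar u_2,\dots$. Put $\bar u_0=\phi$. If $s_j$ depended on some $\bar u_k$, with $k\ge0$ maximal, then $\bar Ds_j$ would contain $\bar u_{k+1}$. So by descending induction all $s_j$ lie in $\R[u_1,u_2,\dots]$. Likewise $s_0$ and all $\bar s_j$ lie in $\R[\bar u_1,\bar u_2,\dots]$.

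Thus $S$ is a sum of chiral polynomials and of $s_0\phi+\kappa$, with constant $s_0$ and $\kappa$. These summands are the coefficients of the powers of $t$ in $b_tS$, so each is a symmetry. For the last one this means $s_0f=f'\cdot(s_0\phi+\kappa)$. Differentiating, we get $s_0\phi+\kappa=0$.

(b) Suppose that $S=c_0u_n+\sum_{1\le j\le n/2}c_ju_ju_{n-j}$ satisfies $D\bar DS=f'S$. Recall that $\bar Du_j=D^{j-1}f$. The monomial $u_n$ gives $c_1f=0$, so $c_1=0$.

If $c_0=0$, take the least $j$ with $c_j\ne0$. The terms containing $u_{n-j+1}$ give $D^{j-1}f=0$, which is false. So $c_0\ne0$. Now the monomial $u_1^n$ occurs only in $c_0D^nf$, whence $f^{(n)}=0$. In particular $n\ge3$. The monomial $u_1u_{n-1}$ gives $nc_0f''=\mathrm{const}\cdot f'$. This is impossible for a polynomial $f$ with $f''\ne0$.
\end{proof}

\begin{theorem}[Zhiber--Shabat \cite{ZS}; see also {\cite[\S21.2]{Ib}}]\label{th-zs}
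Let $f$ be analytic and $f''\not\equiv0$. If the equation $D\bar D\phi=f(\phi)$ has a symmetry of order at least $2$ with no explicit dependence on the coordinates, then $f$ satisfies one of the equations \eqref{e-exc}.
\end{theorem}

\begin{lemma}\label{l-rigid2}
Let $d=2$ and let $V$ be neither free nor exceptional. Then $c$ can be chosen so that $f''(c)\ne0$ and each symmetry is a translation.
\end{lemma}

\begin{proof}
Assume the contrary, and take any $c$ with $f''(c)\ne0$. By Lemma~\ref{l-chiral}(a) there is a nonzero chiral symmetry $S$ of weight $n\ge2$. Its order is at least $2$, because $D\bar D(u_1^n)$ depends on $u_2$. For this fixed $S$, the condition $D\bar DS=f'S$ is a system of linear differential equations for $f$ with constant coefficients. The system is nontrivial, since by Theorem~\ref{th-zs} the function $\phi^2$ does not satisfy it. So $f$ is analytic near $c$. By Theorem~\ref{th-zs} it coincides there with an entire solution $g$ of \eqref{e-exc}.

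Suppose that the maximal interval around $c$ on which $f=g$ has an endpoint $b$. The Taylor series of $f$ and $g$ at $b$ agree, so $f''$ has no zeros in a punctured neighbourhood of $b$. Just beyond $b$, therefore, $f$ again coincides with an entire function. That function has the same Taylor series at $b$, so it equals $g$. This contradicts maximality. Hence $f=g$ on $\R$, and $V$ is exceptional.
\end{proof}

\subsection{Lagrangian schemes}

\begin{proof}[Proof of Theorem~\ref{th-lag}]
Suppose that the conclusion fails. By Lemma~\ref{l-rigid} or~\ref{l-rigid2}, choose $c$ so that all symmetries are translations. Take $0\ne\lambda\in W(E)$ and the function $Q$ of Lemma~\ref{l-mult}. The operator
$$\ell_E=-\sum_{a,b}\tau^{-a}\circ\frac{\partial^2L}{\partial\phi(a)\,\partial\phi(b)}\,\tau^b$$
is self-adjoint, so $\ell_EQ\in\cI$. Also $\ell_ED_l\phi=D_lE\in\cI$ and $\ell_E\cI\subset\cI$.

We claim that
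\begin{equation}\label{e-Q}
Q=D_\nu\phi+ME
\end{equation}
for some operator $M$ and some $\nu\in\R[[h]]^d$ with $\nu(0)=\lambda$. This holds up to $O(2)$. Suppose that it holds with an error $S+O(n+1)$, where $S$ is homogeneous of degree $n\ge2$. Applying $\ell_E$, we get $\ell_0S+O(n+3)\in\cI$. By Lemma~\ref{l-low} the image of $S$ in $\cA$ is a symmetry, hence a translation. So $S=h^{n-1}D_\mu\phi+M'E_0$ with $\mu\in\R^d$ and $\deg M'=n-2$. Adding $h^{n-1}\mu$ to $\nu$ and $M'$ to $M$ makes the error $O(n+1)$. The corrections converge, which proves \eqref{e-Q}.

Taking symbols, we see that $\sigma_Q-\lambda\cdot\xi$ is divisible by $\sigma_E$. By Lemma~\ref{l-log} each component of the germ $\{\sigma_E=0\}$ is the hyperplane $\lambda\cdot\xi=0$. Then the lowest part $\xi^2$ of $\sigma_E$ is proportional to $(\lambda\cdot\xi)^2$. This is false for $d\ge2$.
\end{proof}

\subsection{Summit}

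Let $d\ge3$ and let $\lambda$ be spacelike. In a Lorentz frame with last axis along $\lambda$, the quotient of $\cA$ by all $D^\alpha D_\lambda\phi$ is the ring $\cA$ for the same potential in dimension $d-1$. The image of $S$ in this quotient is its \emph{restriction} $S|_\lambda$. In any subspace $W\subset\R^d$ of dimension at least $2$, the spacelike vectors form a nonempty open set.

\begin{lemma}[Division]\label{l-div}
Let $\dim W\ge2$. Let $S_\lambda\in\cC$ be homogeneous of degree $n\ge1$ and depend linearly on $\lambda\in W$. Suppose that $S_\lambda|_\lambda$ is a translation for each spacelike $\lambda\in W$. Then
$$S_\lambda=h^{n-1}D_{B\lambda}\phi+MD_\lambda\phi\quad\text{in }\cC$$
for some linear map $B\colon W\to\R^d$ and some operator $M$ of degree $n-1$ independent of $\lambda$.
\end{lemma}

\begin{proof}
Put $c_\beta=D^\beta D_\lambda\phi$ for $\beta_0\le1$, $|\beta|<n$. Since $\ell_0D_\lambda\phi=0$ in $\cC$, these elements generate the ideal of all $D^\alpha D_\lambda\phi$ up to degree $n$. View $c_\beta$ and $S$ as sections of the sheaf $\cC\otimes_\R\cO(1)$ on the projective space $\mathbb P(W)$, considered as a scheme over $\R$.

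The element $c_\beta$ is a linear form in the variables of order $|\beta|+1$ plus terms of lower order. This linear form corresponds to $(\lambda\cdot\xi)\xi^\beta$ modulo $\xi^2$. As $\C[\xi]/(\xi^2)$ is a domain, these forms are linearly independent for each complex $\lambda\ne0$. So, locally on $\mathbb P(W)$, the $c_\beta$ together with some of the original variables freely generate $\cC\otimes\cO$ over $R[h]\otimes\cO$. This has two consequences.

First, the quotient $\mathcal R$ of $\cC\otimes\cO$ by the $c_\beta$ is locally free over $\cO$. The elements $h^{n-1}D_\nu\phi$ span a subsheaf isomorphic to $\cO^d/\cO(-1)$, which is locally a direct summand. By hypothesis, the image of $S$ in $\mathcal R(1)$ lies in the twist $\cO(1)^d/\cO$ of this subsheaf at a Zariski dense set of points. So it lies there everywhere. Since $H^1(\cO)=0$, it lifts to a section of $\cO(1)^d$, that is, to a linear map $B$. Subtracting $h^{n-1}D_{B\lambda}\phi$, we may assume that $S$ vanishes in $\mathcal R(1)$.

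Second, the Koszul complex
$$\dots\to\Lambda^3\mathcal F\otimes\cO(-2)\to\Lambda^2\mathcal F\otimes\cO(-1)\to\mathcal F\otimes\cO\to\cC\otimes\cO(1)\to\mathcal R(1)\to0$$
is exact, where $\mathcal F$ is the free $\cC$-module on the indices $\beta$. On a projective space, $H^i(\cO(-i))=0$ for all $i\ge1$. Hence $S$ comes from a global section of $\mathcal F\otimes\cO$. This means that $S_\lambda=\sum M_\beta c_\beta$ with $M_\beta\in\cC$. It remains to take the part of degree $n$.
\end{proof}

The next lemma is needed for exceptional potentials, whose two-dimensional restrictions have many symmetries.

\begin{lemma}\label{l-three}
Let $d=3$ and let $S_\lambda\in\cA$ depend linearly on $\lambda\in\R^3$. If $S_\lambda|_\lambda$ is a symmetry for each spacelike $\lambda$, then all these symmetries are translations.
\end{lemma}

\begin{proof}
The weights of the restrictions are bounded. Let $n$ be the largest one. By Lemma~\ref{l-chiral}(a) it suffices to exclude $n\ge2$. Suppose that $n\ge2$, and choose a basis $e_+,e_-,e_\perp$ with $\Box=-D_+D_--D_\perp^2$ such that the weight $n$ is attained at $\lambda=e_\perp$. The restriction sends $D_+,D_-,D_\perp$ to $D,\bar D,0$. Interchanging $e_\pm$ if necessary, we may assume that $S_{e_\perp}|_{e_\perp}$ has a nonzero chiral summand $S^+(u_1,u_2,\dots)$ of weight $n$.

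For real $t$, the operator $\Box$ has the same form in the basis $e_++2te_\perp-t^2e_-$, $e_-$, $e_\perp-te_-$. The restriction $r_t$ along $e_\perp-te_-$ is given by
$$D_+\mapsto D-t^2\bar D,\qquad D_-\mapsto\bar D,\qquad D_\perp\mapsto t\bar D.$$
So $r_t(S_{e_\perp}-tS_{e_-})$ is a polynomial in $t$ whose coefficients are symmetries of weight at most $n$. Let $S$ be the coefficient of $t^n$ in the Laurent polynomial
\begin{equation}\label{e-boost}
b_tr_tS_{e_\perp}-t\,b_tr_tS_{e_-}.
\end{equation}
It is a symmetry of weight at most $n$. Its part of weight $n$ is $S^+(u)+S^-(\bar u)$, with the same $S^+$ as above and some $S^-$.

Put $X=D-\bar D$. The composition $b_tr_t$ is given by
$$D_+\mapsto tX,\qquad D_-\mapsto t^{-1}\bar D,\qquad D_\perp\mapsto\bar D.$$
By \eqref{e-boost}, $S$ is an $R$-linear combination of products of elements $X^i\bar D^j\phi$, with $X$ occurring at least $n-1$ times in each product. Use the relation $\bar D^2\phi=f-X\bar D\phi$ to rewrite $S$ in the variables $x_j=X^j\phi$ and $\pi_j=X^{j-1}\bar D\phi$. This does not decrease the number of occurrences of $X$.

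Up to terms of lower weight, $u_j=x_j+\pi_j$ and $\bar u_j=(-1)^{j-1}\pi_j$. So the new variables are free generators of weight $j$. In a monomial of weight $n$ with $k$ factors $\pi_j$, the letter $X$ occurs $n-k$ times. Hence the polynomial $S^+(x+\pi)+S^-(\pi_1,-\pi_2,\dots)$ is at most linear in $\pi$. Differentiating twice in $\pi$ and once in $x$, we find that all third derivatives of $S^+$ vanish. This contradicts Lemma~\ref{l-chiral}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-any}]
The required schemes are given by Propositions~\ref{p-free} and~\ref{p-sv}. Let $V$ be not free. We must exclude a subspace $W\subset W(E)$ in two cases:
\begin{enumerate}
\item[(i)] $\dim W=2$, and either $d\ge4$ or $V$ is not exceptional;
\item[(ii)] $\dim W=d=3$.
\end{enumerate}
In case (i), use Lemma~\ref{l-rigid} or~\ref{l-rigid2} to choose $c$ so that all symmetries in dimension $d-1$ are translations. In case (ii), take any $c$ with $f''(c)\ne0$. Apply Lemma~\ref{l-mult} to a basis of $W$ and extend linearly. This gives local functions $Q_\lambda=D_\lambda\phi+O(2)$ with $\ell_E^*Q_\lambda\in\cI$.

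We claim that
\begin{equation}\label{e-QM}
Q_\lambda=MD_{B\lambda}\phi+N_\lambda E\qquad\text{for all }\lambda\in W.
\end{equation}
Here the operator $M=1+O(1)$ is independent of $\lambda$, while the operator $N_\lambda$ and the vector $B\lambda\in\lambda+h\R[[h]]^d$ are linear in $\lambda$. This holds up to $O(2)$. Suppose that it holds with an error $S_\lambda+O(n+1)$, where $S_\lambda$ is homogeneous of degree $n\ge2$.

Fix a spacelike $\lambda\in W$ and a Lorentz frame with last axis along $\lambda$. There are $k_l\in h\R[[h]]$ such that the substitution $D_{d-1}\mapsto\sum_{l<d-1}k_lD_l$ takes $D_{B\lambda}$ to $0$. It defines a homomorphism $r$ to the series in dimension $d-1$. Up to terms of higher degree, $r$ is the substitution $D_{d-1}\mapsto0$.

Apply $\ell_E^*$ and then $r$ to our approximate equality. The term containing $M$ disappears. We find that $r(\ell_0S_\lambda)+O(n+3)$ is the result of applying an operator to $r(E)$. By Lemma~\ref{l-low} for the series $r(E)$, the restriction $S_\lambda|_\lambda$ is a symmetry. It is a translation, by the choice of $c$ in case (i) and by Lemma~\ref{l-three} in case (ii). Now Lemma~\ref{l-div} gives
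$$S_\lambda=h^{n-1}D_{B'\lambda}\phi+M'D_\lambda\phi+N'_\lambda E_0,$$
with $N'_\lambda$ linear in $\lambda$ and of degree $n-2$. Adding $h^{n-1}B'$, $M'$, $N'_\lambda$ to $B$, $M$, $N_\lambda$ makes the error $O(n+1)$. The corrections converge, which proves \eqref{e-QM}.

Taking symbols, we get $\sigma_{Q_\lambda}\equiv m(\xi)\,\lambda\cdot\xi$ modulo $\sigma_E$, with $m$ independent of $\lambda$. So for linearly independent $\lambda,\mu\in W$,
$$(\sigma_{Q_\lambda}\mu^l-\sigma_{Q_\mu}\lambda^l)\,\xi_l=0\qquad\text{on the germ }Z=\{\sigma_E=0\}.$$
The lowest part $\xi^2$ of $\sigma_E$ is irreducible. Hence $\sigma_E$ is an irreducible germ, and $Z$ is not a hyperplane. By Lemma~\ref{l-log} the vector $\sigma_{Q_\lambda}\mu-\sigma_{Q_\mu}\lambda$ vanishes on $Z$. Thus $\sigma_E$ divides $\sigma_{Q_\lambda}$. This is impossible, since the lowest part of $\sigma_{Q_\lambda}$ is the linear form $\lambda\cdot\xi$.
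\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-lin}]
Suppose that $E$ exists. Take $\lambda$ with $\lambda^0/\lambda^1$ irrational. The function $Q=\lambda^kQ_k$ satisfies \eqref{e-adj} as an identity between local functions, and $\{\sigma_Q=0\}$ is a smooth curve near $0\in\C^2$. Fix a small $h>0$. Let $H(\xi,\xi')$ be the complexified second differential of $E$ at $\phi\equiv c$, evaluated on the fields $a\mapsto e^{a\cdot\xi}$ and $a\mapsto e^{a\cdot\xi'}$. Then $H(0,0)=h^2f''(c)+O(h^3)\ne0$.

If $\xi,\xi'$ lie on the curve, then all shifts of $Q$ vanish on these two fields and on constants. So the second differential of \eqref{e-adj} gives $\sigma_Q(-\xi-\xi')H(\xi,\xi')=0$. Near $0$ the curve is therefore closed under $(\xi,\xi')\mapsto-\xi-\xi'$. Hence its tangent direction is constant, and it is the line $\lambda\cdot\xi=0$. The functions $e^{a\cdot\xi}$, $a\in\Z^2$, are linearly independent on this line. Thus $\sigma_Q=0$, a contradiction.
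\end{proof}

\subsection{Generalizations}

Write $\nabla_l=D_l+[A_l,\cdot\,]$. We need the following result, stated here for compact $\mathfrak g$.

\begin{theorem}[Pohjanpelto {\cite[Theorem~1.1]{Po}}]\label{th-po}
Let $S_l$ be $\mathfrak g$-valued smooth functions of $x\in\R^4$, of $A$, and of finitely many derivatives of $A$. Suppose that $S$ satisfies the linearized Yang--Mills equations on solutions of the Yang--Mills equations. Then on solutions
$$S_l=\nabla_l\chi+\sum_j\zeta_j^k(x)F^{(j)}_{kl}.$$
Here $\chi$ is a function of the same kind, the $\zeta_j$ are conformal Killing vectors, and the $F^{(j)}$ are the components of the curvature in the simple ideals of $\mathfrak g$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th-ym}]
Suppose that such a current $J$ exists. Now $\cP$ is the real polynomial ring in the components of $D^\alpha A_l$, which have degree $1+|\alpha|$, and $o$ is the field $A=0$. Expansions, linearizations and symbols are defined as in \S\ref{s-exp}. Expansion commutes with the variational derivative, so $E^l=E_0^l+O(4)$ with $E^l_0=\nabla_mF^{ml}$.

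\emph{Step 1: independent equations.} An infinitesimal gauge transformation has the form $(\Gamma\chi)_l=\alpha(A_l)\tau_l\chi-\beta(A_l)\chi$, where the matrices $\alpha,\beta$ equal the identity at $0$. Its lowest part is $\nabla_l\chi$. Gauge invariance gives $\Gamma^*E=0$. This identity expresses each of $E^0$ and $\tau_0^{-1}E^0$ through the other one and shifts of $E^1,E^2,E^3$. Call $\tau^aE^l$ \emph{basic} if $l\ne0$ or $a_0=0$, and similarly for $D^\alpha E^l$ and $D^\alpha E_0^l$. Then each $\tau^aE^l$ is a finite combination of basic shifts with local coefficients.

Let $P^l$ be the matrix symbol of $E^l$. Let $P'$ be the square matrix formed by the columns of $P^1,P^2,P^3$ corresponding to $A_1,A_2,A_3$. Its lowest part is $\pm(\xi^2\delta_{ij}+\xi_i\xi_j)\otimes\mathrm{Id}_{\mathfrak g}$. So
\begin{equation}\label{e-det}
\det P'=\pm(\xi_0\cdot\xi^2)^{2\dim\mathfrak g}+\text{higher terms},\qquad\sum_l(e^{-\xi_l}-1)P^l=0,
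\end{equation}
where the second equality is the symbol of $\Gamma^*E=0$.

A linear relation between the differentials at $o$ of the basic shifts has the form $\sum w_lP^l=0$. Here the $w_l$ are rows of exponential polynomials, and $w_0$ does not depend on $\xi_0$. By \eqref{e-det}, $(e^{-\xi_0}-1)w_i=(e^{-\xi_i}-1)w_0$ for $i=1,2,3$. Setting $\xi_0=0$ gives $w_0=0$, and then all $w_i=0$. So these differentials are independent.

The same argument with $\xi_l$ in place of $e^{-\xi_l}-1$ shows that the components of the basic $D^\alpha E_0^l$ have independent linear parts. Hence they form part of a system of free homogeneous generators of $\cP$. Denote them by $y$. They have degree at least $3$. The ideal $(y)$ contains all derivatives of $E_0$, because $\nabla_lE^l_0=0$.

Let $\cI$ consist of the possibly infinite combinations of components of the basic $D^\alpha E^l$. As in Lemma~\ref{l-low}, it is the image of the closure of $(y)$ under an automorphism preserving lowest parts. So $\cI$ is closed, and its lowest parts lie in $(y)$. It is stable under $D_1,D_2,D_3$ and contains $\tau_0E^0$. Hence it is stable under $\tau_0$ and under $D_0=\log\tau_0$.

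The proof of Lemma~\ref{l-mult} now applies to the basic shifts. Here $\partial_l\mathrm T^l_k=-\langle F_{km},E^m_0\rangle$, and coefficients of degree at most $2$ do not involve $y$. Applied to $-J$, that proof gives local functions
$$Q_l=\lambda^kF_{kl}+O(3)=D_\lambda A_l-\nabla_l(\lambda^kA_k)+O(3)$$
such that the components of $\ell_EQ=\ell_E^*Q$ lie in $\cI$.

\emph{Step 2: continuum symmetries.} Let $S$ be a homogeneous polynomial of degree $n\ge3$ with $\ell_{E_0}S\in(y)$. We show that $S\equiv\nabla\chi$ modulo $(y)$ for a homogeneous polynomial $\chi$ of degree $n-1$.

The coordinates $x$ and the generators other than $y$ are coordinates on the jets of solutions. Expand the equality of Theorem~\ref{th-po} in a Taylor series at the origin, and give $x$ the degree $-1$. The terms containing $\zeta_j$ have degree at most $2$. So $S=\nabla\chi$ for a formal series $\chi$ of degree $n-1$, possibly depending on $x$.

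The explicit derivative $\chi'=\partial\chi/\partial x^k$ satisfies $\nabla\chi'=0$, whence $[F_{01},\chi']=[F_{02},\chi']=0$. The components $F_{01},F_{02}$ take arbitrary values on jets of solutions. Some two elements of $\mathfrak g$ have trivial common centralizer: take a regular element of a Cartan subalgebra and an element with nonzero components in all root planes. So this linear system for $\chi'$ has a nonzero maximal minor. Formal power series form a domain, hence $\chi'=0$. Thus $\chi$ is a polynomial.

\emph{Step 3: induction.} Linearize the identity $\Gamma^*E=0$ and take the adjoint. We see that the operator $\ell_E\Gamma$ has coefficients in $\cI$. So $\ell_E$ takes each of $Q$, $D_\lambda A$, $\Gamma\chi$ and $ME$ into $\cI$. We claim that
$$Q=D_\lambda A+\Gamma\chi+ME$$
for some series $\chi=O(1)$ and some matrix operator $M$. By Step~1 this holds up to $O(3)$. If the error has lowest part $S$ of degree $n\ge3$, then $\ell_{E_0}S\in(y)$. By Step~2, $S$ is removed by corrections to $\chi$ and $M$ of degrees $n-1$ and $n-3$. The corrections converge.

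\emph{Step 4: symbols.} Put $\gamma_l=e^{\xi_l}-1$. Step~3 gives
$$\sigma_Q=(\lambda\cdot\xi)\,\mathrm{Id}+\gamma\,\sigma_\chi+\sum_lm_lP^l$$
for some formal matrices $m_l$. Multiply on the left by $\gamma_0\Pi$, where $(\Pi w)_i=\gamma_0w_i-\gamma_iw_0$ for $i=1,2,3$, and restrict to vectors with $w_0=0$. We have $\Pi\gamma=0$, and by \eqref{e-det} the matrix $\gamma_0P^0$ is a combination of $P^1,P^2,P^3$. Hence
$$\gamma_0\,\Pi\sigma_Q-\gamma_0^2\,(\lambda\cdot\xi)\,\mathrm{Id}=m'P'$$
on such vectors. The formal matrix $m'$ converges by Cramer's rule.

Let $Z$ be a component of the germ $\{\det P'=0\}$ other than $\{\xi_0=0\}$. The restrictions of exponential polynomials to $Z$ form a domain. So there is a vector $w$ of exponential polynomials, not identically zero on $Z$, with $P'w=0$ on $Z$. Then $\gamma_0^2(\lambda\cdot\xi)w=\gamma_0\Pi\sigma_Qw$ on $Z$. Lemma~\ref{l-log}, applied to a nonzero component of $w$, gives $Z=\{\lambda\cdot\xi=0\}$.

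Thus all components are hyperplanes, and the lowest part of $\det P'$ is a product of linear forms. This contradicts \eqref{e-det}.
\end{proof}

\subsection{Proofs of examples}

\begin{proof}[Proof of Propositions~\ref{p-free} and~\ref{p-sv}]
For $l\ne k$ we have the identities
\begin{align*}
(1-\tau_l^{-1})\bigl[(\tau_lC_k\phi)\Delta_l\phi\bigr]&=C_k\phi\cdot(\tau_l-2+\tau_l^{-1})\phi+\Delta_l\phi\cdot C_k\Delta_l\phi,\\
\tfrac12(1-\tau_k^{-1})\bigl[\Delta_l\phi\cdot\tau_k\Delta_l\phi\bigr]&=\Delta_l\phi\cdot C_k\Delta_l\phi,\\
\tfrac12(1-\tau_k^{-1})(\Delta_k\phi)^2&=C_k\phi\cdot(\tau_k-2+\tau_k^{-1})\phi.
\end{align*}
Hence $\dv K_k=C_k\phi\cdot\Box_{\Z}\phi$. The remaining term of the current has divergence $h^2f(\phi)C_k\phi$ in Proposition~\ref{p-free}, and $h^2C_0V(\phi)$ in Proposition~\ref{p-sv}. So the total divergence is $C_k\phi\cdot E$ and $C_0\phi\cdot E$ respectively. Approximation follows from Taylor's formula.
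\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-sg}]
The formula for $E$ holds because $\tau_1+\tau_1^{-1}$ is self-adjoint and commutes with shifts. We have $g=h^2f+O(h^4)$ and $\omega=h^2V+O(h^4)$. Also $\rho_\pm$ approximates $\frac12(\partial_0\varphi\pm\partial_1\varphi)^2+V$. This gives the approximation claims, since
$$\mathrm T^0_0\pm\mathrm T^0_1=\tfrac12(\partial_0\varphi\pm\partial_1\varphi)^2+V,\qquad
\mathrm T^1_0\pm\mathrm T^1_1=\mp\bigl(\tfrac12(\partial_0\varphi\pm\partial_1\varphi)^2-V\bigr).$$

The argument of the logarithm in $\rho(t,t')$ equals $\frac12\bigl(e^{\mu(t'-t)/2}p(t)+e^{\mu(t-t')/2}q(t)\bigr)$. Therefore
$$\rho(t,t')-\omega(t)=\frac4{\mu^2}\log\cosh\frac\mu2\Bigl(t'-t+\frac{g(t)}2\Bigr).$$
Denote $\tau_0\psi,\tau_0^{-1}\psi,\tau_1\psi,\tau_1^{-1}\psi$ by $\mathsf n,\mathsf s,\mathsf e,\mathsf w$. The equation $E=0$ reads
$$\mathsf n-\mathsf w+\tfrac12g(\mathsf w)=-\bigl(\mathsf s-\mathsf e+\tfrac12g(\mathsf e)\bigr),$$
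and it is symmetric in $\mathsf e$ and $\mathsf w$. Since $\cosh$ is even, it implies
$$\rho(\mathsf w,\mathsf n)-\omega(\mathsf w)=\rho(\mathsf e,\mathsf s)-\omega(\mathsf e),\qquad
\rho(\mathsf e,\mathsf n)-\omega(\mathsf e)=\rho(\mathsf w,\mathsf s)-\omega(\mathsf w).$$
As $\rho$ is symmetric, these are the equalities $\dv J_+=0$ and $\dv J_-=0$.
\end{proof}

\section{Open problems}\label{s-open}

\begin{itemize}
\item Decide whether the two-dimensional Tzitzeica equation has a Lagrangian scheme with $W(E)\ne0$. An integrable scheme for it is given in \cite{Ad}.
\item Decide whether some non-Lagrangian scheme for $\Box\varphi+\varphi^3=0$ in $d=2$ conserves both energy and momentum.
\item For $d=3$ and exceptional $V$, determine whether the maximum of $\dim W(E)$ is $1$ or $2$.
\item Extend Theorem~\ref{th-ym} to non-Lagrangian schemes, to gauge fields coupled to matter, and to Wilson's action for $U(1)$.
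\item Find out whether the theorems survive if the stencil grows slowly as $h\to0$.
\end{itemize}

\end{document}
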